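# An Asymptotically Optimal Computable Bound on the Sensing Capacity of Sensor Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sensing capacity $C(D)$ is the largest number of binary targets per sensor that a network can detect to within Hamming distortion $D$. Rachlin, Negi and Khosla bounded it from below and left the converse open. We prove a single-letter lower bound that is never smaller than theirs. For every fixed sensor with full-support noise and nonzero capacity, it is larger by a factor of order at least $1/D$. We also prove a converse: the capacity exceeds our bound by a factor of at most $\ln\frac1{2D}+o(1)$ as $D\to0$, uniformly over all ranges, sensing functions and noise models. Finally, we show that no algorithm approximates $C(D)$ to within a factor smaller than $\frac1{1-2D}\ln\frac1{2D}$, even for noiseless sensors. The sensing capacity therefore has no computable formula, and the guarantee of our bound is the best possible up to the $o(1)$ term.

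## I. Introduction

Many detection problems ask for a large number of unknown bits from measurements that each involve only a few of them. An element of a chemical array responds to a few constituents of a sample, and a pooled medical test combines a few specimens. The type of sensor is given, and the designer chooses what each sensor observes.

Rachlin, Negi and Khosla [1] treated such a network as a channel encoder and defined its sensing capacity $C(D)$. Their main theorem is a lower bound $C_{LB}(D)$, obtained by connecting the sensors at random. They posed the problems of tightening this bound and of proving a converse.

The analogy with channel coding suggests that a sharper analysis might end in an exact formula. The simplest sensor shows one obstacle. Suppose that it reads a single bit without noise. Sensors placed on distinct positions achieve the rate $1/(1-2D)$. Sensors placed at random achieve only $1/\ln\frac1{2D}$, because some positions are read twice and others are missed. We show that, as $D\to0$, no sensor loses essentially more than this to random connections. We also show that it is undecidable whether a careful design can recover the loss.

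## II. Main Results and Related Work

In Section III we define a single-letter quantity $C_\star(D)$ and prove, in Theorems 1 and 2, that every sensor satisfies

$$C_{LB}(D)\le C_\star(D)\le C(D)\le\Gamma(D)\,C_\star(D).$$

The factor $\Gamma(D)$ does not depend on the sensor, and it equals $(1+O(D^{1/6}))\ln\frac1{2D}$ as $D\to0$. The converse covers all networks and all detectors.

In Section IV we prove, in Theorem 3, that this factor cannot be essentially improved. For rational $D$, let $\Gamma^*(D)$ be the infimum of the factors to within which some algorithm approximates $C(D)$ for all sensors with rational transition probabilities. The three theorems give

$$\frac{1}{1-2D}\ln\frac1{2D}\ \le\ \Gamma^*(D)\ \le\ \bigl(1+O(D^{1/6})\bigr)\ln\frac1{2D}.$$

The two sides differ by $o(1)$ as $D\to0$.

One line of earlier work treats particular sensors or ensembles. Aeron, Zhao and Saligrama [2] prove Fano-type converses, and achievable rates for linear sensors in Gaussian noise. Roozbehani and Polyanskiy [3] study majority and parity measurements with erasures. Montanari [4] relates inference on random sparse networks to belief propagation, and [5], [6] determine the mutual information of random networks under symmetry and convexity hypotheses. An exact analysis of one ensemble does not bound the best network. We know of no earlier computable upper and lower bounds on $C(D)$ whose ratio is bounded over all sensors.

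A second line concerns computability. Elkouss and Pérez-García [7] showed that the capacity of finite-state channels cannot be approximated, and Agarwal [8] deduced that certain finite-letter formulas do not exist. We start from the undecidability of subgroup tests, due to Bowen, Chapman, Lubotzky and Vidick [9] and Bowen, Chapman and Vidick [10]. These tests have also been applied to quantum capacity [11]. The gap in [9], [10] shrinks with the instance, and our reduction has to amplify it to the factor above.

Several of our tools are borrowed. The functional $\phi_\delta$ below is the Donsker–Varadhan functional [12]. Lemma 1 uses Sinkhorn scaling [13], and its last assertion is a case of the positivity of Sinkhorn divergences [14]. Detection followed by a local correction is familiar from community detection [15]. The noisy side information in the converse follows Ozarow [16]. Lemma 3 uses a comparison of Dirichlet forms found in [17], and Lemma 4 uses the Schrödinger bridge [18]. Lemma 5 is in the spirit of Dinur's amplification by random walks [19].

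## III. Sensing Capacity of the Arbitrary Connections Model

Logarithms are natural, $h$ is the binary entropy function, $\mathrm{KL}$ is relative entropy, and $[k]=\{1,\dots,k\}$. Throughout, $0<D<1/2$.

### A. Arbitrary Connections Model

The target vector $V$ is uniform on $\{0,1\}^k$. A sensor of range $c$ has a sensing function $\Psi$ on $\{0,1\}^c$ and a noise law $P_{Y|X}$, both with finite alphabets. We write $K(y|u)=P_{Y|X}(y|\Psi(u))$.

A network is a list of tuples $t_1,\dots,t_n\in[k]^c$. Given $V$, the outputs $Y_a\sim K(\cdot|V\circ t_a)$ are independent. As in [1], a tuple may repeat a position. Section IV-C treats the alternative convention.

Let $d$ denote normalized Hamming distance. A rate $R$ is achievable if there are networks with $k=\lceil nR\rceil$ and detectors $\hat V$ such that $\Pr[d(V,\hat V)\ge D]\to0$. The supremum of achievable rates is $C(D)$.

We call $\mathbb E\,d(V,\hat V)$ the bit error rate. At an achievable rate it is at most $D+o(1)$. Conversely, a single network with bit error rate below $D$ shows that $C(D)\ge k/n$, by the law of large numbers applied to disjoint copies.

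A sensor is *blind* if $K(\cdot|u)=K(\cdot|\bar u)$ for all $u$, where $\bar u$ is the complement of $u$. No network of blind sensors distinguishes $V$ from $\bar V$, so in that case $C(D)=0$.

Let $U$ be uniform on $\{0,1\}^c$, and let $U'$ be obtained by flipping each bit independently with probability $\delta$. Let $P$ be the joint law of $\Psi(U)$ and the output on input $U$. Let $Q^\delta$ be the joint law of $\Psi(U)$ and the output on input $U'$. The bound of [1, Theorem 1] is

$$C_{LB}(D)=\inf_{D\le\delta<1}\frac{\mathrm{KL}(P\|Q^\delta)}{h(\delta)}.\tag{1}$$

### B. Sensing Capacity Definitions

Let $T_\delta$ be the Markov operator that flips each bit with probability $\delta$, and let $u^j$ be $u$ with bit $j$ flipped. Inner products are taken under the uniform law. A *density* is a function $f\ge0$ with $\mathbb Ef(U)=1$, and $\mathbb E_f$ is expectation under the corresponding law. Define

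$$\mathrm{Ent}(f)=\mathbb E_f\ln f,\qquad \mathcal E(f)=\frac12\sum_{j=1}^c\mathbb E\Bigl(\sqrt{f(U)}-\sqrt{f(U^j)}\Bigr)^2,\qquad \phi_\delta(f)=\sup_{g>0}\mathbb E_f\ln\frac{g}{T_\delta g}.$$

If $g\ge0$ has maximum $1$, adding $\epsilon$ to it lowers the last objective by at most $\epsilon\min(\delta,1-\delta)^{-c}$. We may therefore allow $g$ to vanish, and the supremum can be computed to any precision. Comparing the entries of $T_\delta$ and $T_{\delta'}$ gives an explicit modulus of continuity in $\delta$.

A *wiring* is a map $\sigma:[c]\to[c]$. It records which inputs of a sensor are tied together. Given a distribution $\theta$ on wirings, draw $\sigma\sim\theta$ independently of $U$, draw $Y\sim K(\cdot|U\circ\sigma)$, and put $Z=(\sigma,Y)$. Let $f_z$ be the density of $U$ given $Z=z$. Define

$$\Phi_\theta(\delta)=\mathbb E\,\phi_\delta(f_Z),\qquad G_\theta(\delta)=\mathbb E\,\mathcal E(T_\delta f_Z),\qquad J_\theta(s)=\mathbb E\bigl[\mathrm{Ent}(f_Z)-\mathrm{Ent}(T_sf_Z)\bigr].$$

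All three are linear in $\theta$. If $\tilde U$ is $U$ with its bits flipped with probability $s$, then $J_\theta(s)=I(U;Z|\tilde U)$. Finally, put

$$A_\theta(D)=\min_{D\le\delta\le1/2}\frac{\Phi_\theta(\delta)}{h(\delta)},$$

$$C_\star(D)=\max_\theta\ \max\left\{A_\theta(D),\ \max_{D\le\delta\le1/2}\min\left(A_\theta(\delta),\frac{G_\theta(\delta)}{\ln\frac1{2D}}\right)\right\}.\tag{2}$$

For a blind sensor we instead set $C_\star(D)=0$. Expression (2) involves a single sensor and can be evaluated to any precision.

**Lemma 1 (Scaling).** *For every density $f$ and $0<\delta\le1/2$ there is $g\ge0$ with $g\,T_\delta g=f$. This $g$ attains $\phi_\delta(f)$. Moreover, $\phi_{1-\delta}(f)\ge\phi_\delta(f)$.*

*Proof.* Write $T=T_\delta$. Minimize $\frac12\langle g,Tg\rangle-\mathbb E_f\ln g$ over nonnegative $g$ with the same support as $f$. The minimum exists because $T$ has positive entries, and the first-order condition is $gTg=f$.

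The law $2^{-c}g(u)T(u,u')g(u')$ has both marginal densities equal to $f$. Its transition kernel is $T(u,u')g(u')/Tg(u)$. Any $g'>0$ defines a kernel of the same form, and the conditional relative entropy between the two kernels is

$$\mathbb E_f\ln(g/Tg)-\mathbb E_f\ln(g'/Tg').$$

This is nonnegative, so $g$ is optimal.

The operator $T_\delta$ has eigenvalues $(1-2\delta)^j$, and $T_{1-\delta}$ has eigenvalues $(2\delta-1)^j$ on the same eigenvectors. By Jensen's inequality,

$$\mathbb E_f\ln\frac{T_{1-\delta}g}{T_\delta g}\le\ln\langle g,T_{1-\delta}g\rangle\le\ln\langle g,T_\delta g\rangle=0.$$

This gives the last assertion. ∎

**Lemma 2 (Pilot sensors).** *If the sensor is not blind, one can add $o(k)$ sensors to a network so that, for an estimate $\hat V$ computed from the original sensors, $d(V,\hat V)$ can be estimated with error tending to zero in probability.*

*Proof.* Choose $m$ positions at random, and attach $N$ sensors to every injective $c$-tuple of them. Let $v$ be the restriction of $V$ to these positions. As $N\to\infty$, the outputs identify all the laws $K(\cdot|v\circ t)$.

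Suppose that $v$ has at least $c$ zeros and $c$ ones, and that $v'$ gives the same laws. Since $K$ is not constant, $K(\cdot|u)\ne K(\cdot|u^j)$ for some $u$ and $j$. If $v_i\ne v_{i'}$, we can realize the inputs $u$ and $u^j$ by two tuples that differ only in their $j$th entries, which are $i$ and $i'$. Hence $v'_i\ne v'_{i'}$. It follows that $v'$ is $v$ or $\bar v$, and $\bar v$ is excluded because the sensor is not blind.

We can therefore recover $v$ and compare it with $\hat V$ on the sampled positions. Let $m$ and $N$ grow sufficiently slowly with $k$. ∎

### C. Sensing Capacity Lower Bound

**Theorem 1 (Lower Bound for the Arbitrary Connections Model).** *Every sensor satisfies*

$$C(D)\ge C_\star(D)\ge C_{LB}(D).$$

The term $A_\theta(D)$ has the same shape as (1), but its numerator is optimized over a decoding metric $g$. This matters at small $\delta$, where the numerator in (1) is typically of order $\delta^2$ and ours is of order $\delta$. The other term in (2) comes from first detecting to a coarser distortion $\delta$ and then correcting each bit separately.

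*Proof.* For blind sensors all three quantities vanish, so assume that the sensor is not blind.

*Comparison with (1).* Take the identity wiring and $g=K(y|\cdot)$. Data processing under $u\mapsto\Psi(u)$ gives

$$\Phi_{\rm id}(\delta)\ge\mathbb E\ln\frac{K(Y|U)}{T_\delta K(Y|U)}\ge\mathrm{KL}(P\|Q^\delta).$$

Thus $A_{\rm id}(D)\ge C_{LB}(D)$.

*First stage.* Fix $\theta$, $0<\delta_1<1/2$ and $R<A_\theta(\delta_1)$, and let $k/n\to R$. For each sensor independently, draw $t_a$ uniformly from $[k]^c$ and $\sigma_a$ from $\theta$. Connect the sensor to $t_a\circ\sigma_a$, and put $Z_a=(\sigma_a,Y_a)$.

Call $v$ *balanced* if its fraction of ones is within $n^{-1/3}$ of $1/2$. Call it *typical* if, in addition, the empirical law of the pairs $(v\circ t_a,Z_a)$ is within $n^{-1/3}$ of the law of $(U,Z)$. The true vector is typical with probability tending to one. The detector selects any typical vector.

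Fix $\delta\in[\delta_1,1-\delta_1]$. By Lemma 1, $\Phi_\theta(\delta)>Rh(\delta)$. Choose $g(u,z)>0$ and $\eta>0$ with

$$\mathbb E\ln\frac{g(U,Z)}{T_\delta g(U,Z)}=Rh(\delta)+4\eta,$$

where $T_\delta$ acts on the first argument. Condition on a balanced $V=v$. Let $v'$ be balanced, with $d(v,v')$ in a small neighborhood of $\delta$. The variables

$$\xi_a=\frac{g(v'\circ t_a,Z_a)}{T_\delta g(v\circ t_a,Z_a)}$$

are i.i.d. Given $(v\circ t_a,Z_a)$, the law of $v'\circ t_a$ is close to $T_\delta(v\circ t_a,\cdot)$. For a small enough neighborhood and large $n$, we thus have $\mathbb E\xi_a\le e^\eta$, and there are at most $e^{n(Rh(\delta)+\eta)}$ such vectors $v'$.

If $v$ and $v'$ are both typical, then $\prod_a\xi_a\ge e^{n(Rh(\delta)+3\eta)}$. By Markov's inequality and a union bound, this happens for some $v'$ with probability at most $e^{-n\eta}$.

Finitely many of these neighborhoods cover $[\delta_1,1-\delta_1]$. With probability tending to one, the selected vector is therefore within distance less than $\delta_1$ of $V$ or of $\bar V$. Lemma 2 tells us which. We obtain a balanced estimate with distortion below $\delta_1$. Taking $\delta_1=D$ proves $C(D)\ge A_\theta(D)$.

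*Second stage.* Let $\delta<1/2$, and let $R$ be smaller than both $A_\theta(\delta)$ and $G_\theta(\delta)/\ln\frac1{2D}$. The case $\delta=1/2$ is vacuous, since $G_\theta(1/2)=0$. Use the same ensemble, and fix a position $i$.

The sensors whose tuples $t_a$ avoid $i$ form the same ensemble on the other positions, and the pilots avoid $i$ with probability tending to one. Apply the first stage to these sensors with $\delta_1=\delta$. Using the estimated distortion, add independent bit flips to bring the distortion up to $\delta+o(1)$, and call the result $\tilde V$. The joint type of $(V,\tilde V)$ converges in probability to the law of a uniform bit and its copy flipped with probability $\delta$.

With probability tending to one, no tuple contains $i$ twice. For each tuple with $t_a(j)=i$, record $j$, $Z_a$, and the values of $\tilde V$ at its other entries. Those entries are uniform and independent of $(V,\tilde V)$. Let $\tilde U$ be $U$ with flip probability $\delta$, and let $P_j(\cdot|x)$ be the law of $(Z,\tilde U_{-j})$ given $U_j=x$. Given $V_i=x$, the counts of the possible records converge in total variation to independent Poisson variables with means $R^{-1}P_j(\cdot|x)$.

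Put $b_j=\sum\sqrt{P_j(\cdot|0)P_j(\cdot|1)}$. The Bhattacharyya bound for these Poisson laws gives a test for $V_i$ with error probability at most

$$\tfrac12\exp\Bigl(-R^{-1}\sum_j(1-b_j)\Bigr)+o(1).$$

Conditioning on $\tilde U_j$ in place of $U_j$ mixes the two hypotheses. By concavity, the resulting coefficients satisfy $\tilde b_j\ge b_j$. Expanding the squares in $\mathcal E$ shows that $\sum_j(1-\tilde b_j)=G_\theta(\delta)$.

The bit error rate, averaged over the ensemble, is therefore at most $\frac12e^{-G_\theta(\delta)/R}+o(1)$, which is below $D$ for large $n$. Some network does at least as well as the average, so $C(D)\ge R$. ∎

### D. Sensing Capacity Upper Bound

The converse is naturally expressed through $J_\theta$. Two inequalities on the cube relate it to $G_\theta$ and $\Phi_\theta$, with constants that do not depend on $c$. For $0<s<1/2$, put

$$\Lambda(s)=\frac{h(s)}{1-2\sqrt{s(1-s)}}.$$

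We write $g^j(u)=g(u^j)$ and $\mathcal Lg=\sum_j(g^j-g)$.

**Lemma 3 (Entropy lost to noise).** *For every density $f$ and $0\le\delta\le s<1/2$ with $s>0$,*

$$\mathrm{Ent}(T_\delta f)-\mathrm{Ent}(T_sf)\le\Lambda(s)\,\mathcal E(T_\delta f).$$

*Proof.* Let $F=T_pf$ with $\delta<p\le s$. Since $\partial_pF=\mathcal LF/(1-2p)$,

$$-\frac{d}{dp}\mathrm{Ent}(F)=\frac1{2(1-2p)}\sum_j\mathbb E\Bigl[(F^j-F)\ln\frac{F^j}{F}\Bigr].$$

For $x/y=r>1$ we have

$$(x-y)\ln\frac xy=(\sqrt x-\sqrt y)^2\,\frac{\sqrt r+1}{\sqrt r-1}\ln r.$$

The last factor equals $4w\coth w$ with $w=\frac14\ln r$, so it increases with $r$. Neighboring values of $F$ have ratio at most $(1-p)/p$. Substituting this value of $r$ gives

$$-\frac{d}{dp}\mathrm{Ent}(F)\le\frac{h'(p)}{1-2\sqrt{p(1-p)}}\,\mathcal E(F).$$

The functional $\mathcal E$ is convex and translation invariant, and $F$ is an average of translates of $T_\delta f$. Hence $\mathcal E(F)\le\mathcal E(T_\delta f)$. Bound the denominator below by its value at $s$, and integrate. ∎

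**Lemma 4 (Comparison with $\phi_\delta$).** *For every density $f$, $0<\delta\le1/2$ and $0<s<1/2$,*

$$\mathrm{Ent}(f)-\mathrm{Ent}(T_sf)\le\Bigl(1+\frac{\Lambda(s)}\delta\Bigr)\phi_\delta(f).$$

*Proof.* The case $\delta=1/2$ is immediate, since $\phi_{1/2}=\mathrm{Ent}$. Otherwise let $S_r=e^{r\mathcal L}$ and $t=-\frac12\ln(1-2\delta)$, so that $S_t=T_\delta$ and $t\ge\delta$. Take $g$ from Lemma 1, and write $\phi=\phi_\delta(f)$ and $q=S_{t/2}g$. Then $q^2$ is a density. We show that $\mathcal E(q^2)$ is small, and that $q^2$ can stand in for $f$.

For $0<r<t$, put $a=S_rg$, $b=S_{t-r}g$ and $\chi(r)=\mathbb E[ab\ln(b/a)]$. Then $\chi(0+)=-\phi$ and $\chi(t-)=\phi$. Differentiating, and symmetrizing over the edges of the cube, gives

$$\chi'(r)=\frac12\sum_j\mathbb E\Bigl[(ba^j-ab^j)\ln\frac{ba^j}{ab^j}\Bigr]-2\langle a,\mathcal Lb\rangle\ \ge\ -2\langle q,\mathcal Lq\rangle=2\mathcal E(q^2).$$

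Integrating yields

$$\mathcal E(q^2)\le\phi/t\le\phi/\delta.\tag{3}$$

Now let $(U_0,U_1,U_2)$ have the law $2^{-c}g(u_0)S_{t/2}(u_0,u_1)S_{t/2}(u_1,u_2)g(u_2)$. Its marginal densities are $f$, $q^2$ and $f$. Let $\kappa_i$ be the conditional relative entropy of $U_i$ given $U_{i-1}$, with respect to the kernel $S_{t/2}$. Then

$$\kappa_1+\kappa_2=\mathbb E\ln\frac{q(U_1)}{S_tg(U_0)}+\mathbb E\ln\frac{g(U_2)}{q(U_1)}=\phi.$$

The kernel $S_{t/2}$ preserves the uniform law. By the chain rule and data processing, step $i$ therefore raises $\mathrm{Ent}$ by at most $\kappa_i$.

This remains true if the same independent noise vector is added modulo 2 to $U_{i-1}$ and $U_i$. Indeed,

$$\kappa_i=-\mathbb E\ln S_{t/2}(U_{i-1},U_i)-H(U_i|U_{i-1}).$$

The common noise leaves the first term unchanged and cannot decrease the conditional entropy. Consequently,

$$\mathrm{Ent}(f)\le\mathrm{Ent}(q^2)+\kappa_2,\qquad \mathrm{Ent}(T_s(q^2))\le\mathrm{Ent}(T_sf)+\kappa_1.$$

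Add these inequalities, apply Lemma 3 to $q^2$ with $\delta=0$, and use (3). ∎

**Theorem 2 (Converse for the Arbitrary Connections Model).** *For every sensor there is a distribution $\theta$ such that*

$$C(D)\,\bigl(h(s)-h(D)\bigr)\le J_\theta(s)\qquad\text{for all }D\le s\le1/2.\tag{4}$$

*Moreover, $C(D)\le\Gamma(D)\,C_\star(D)$, where $\Gamma(D)$ is finite, depends only on $D$, and equals $(1+O(D^{1/6}))\ln\frac1{2D}$ as $D\to0$.*

At $s=1/2$, inequality (4) is the usual Fano bound. Smaller values of $s$ test whether the sensors can still resolve errors when these are rare.

*Proof.* Consider networks at an achievable rate $R$. Write each tuple as an injective tuple composed with a wiring, and let $\theta_n$ be the empirical law of these wirings. Let $\tilde V$ be $V$ with its bits flipped independently with probability $s$. Fano's inequality for each bit and the conditional independence of the outputs give

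$$k\bigl(h(s)-h(D)-o(1)\bigr)\le H(V|\tilde V)-H(V|Y^n)\le I(V;Y^n|\tilde V)\le\sum_aI(V;Y_a|\tilde V)=nJ_{\theta_n}(s).$$

Pass to a convergent subsequence of the $\theta_n$, and then do so again as $R\uparrow C(D)$. This proves (4).

Fix this $\theta$, omit it from the notation, and write $C=C(D)$. We may assume $C>0$, so the sensor is not blind. Averaging Lemmas 4 and 3 over $Z$ gives

$$J(s)\le\bigl(1+\Lambda(s)/\delta\bigr)\Phi(\delta),\tag{5}$$

$$J(s)\le J(\delta)+\Lambda(s)G(\delta)\qquad(\delta\le s).\tag{6}$$

Since $h(\delta)\le\delta\ln(e/\delta)$, inequalities (4) and (5) imply, for $D<s<1/2$,

$$C\le\ln\frac e\delta\cdot\frac{\delta+\Lambda(s)}{h(s)-h(D)}\cdot\frac{\Phi(\delta)}{h(\delta)}.\tag{7}$$

The choice $s=(1+2D)/4$ bounds $C/A(D)$ by a finite function of $D$ alone.

Now let $D$ be smaller than a suitable absolute constant, and put $\delta_0=\sqrt D$ and $\ell=\ln\frac1{2D}$. Take $s=1/100$ in (7), for which $\Lambda(s)/h(s)<1.3$. For $\delta_0\le\delta\le1/2$, the coefficient of $\Phi(\delta)/h(\delta)$ is at most $0.65\ln(1/D)+O(1)\le\ell$. Hence

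$$A(\delta_0)\ge C/\ell.\tag{8}$$

Suppose first that $J(\delta_0)\ge3C\Lambda(\delta_0)$. For $D\le\delta\le\delta_0$ we have $\delta\le\Lambda(\delta_0)$, so (5) with $s=\delta_0$ gives $\Phi(\delta)/\delta\ge3C/2$. Thus

$$\frac{\Phi(\delta)}{h(\delta)}\ge\frac{3C}{2\ln(e/D)}\ge\frac C\ell.$$

Together with (8), this shows that $A(D)\ge C/\ell$.

Otherwise, apply (4) and (6) with $s=D^{1/3}$ and $\delta=\delta_0$. We obtain

$$G(\delta_0)\ge C\,\frac{h(s)-h(D)-3\Lambda(\delta_0)}{\Lambda(s)}=\bigl(1-O(D^{1/6})\bigr)C.$$

By (8), the second term of (2) is then at least $(1-O(D^{1/6}))C/\ell$. All implied constants are absolute. ∎

### E. Explicit Bounds

Let $I^*$ be the largest value of $I(U;Y)$ over all wirings.

**Corollary.** *For a sensor that is not blind,*

$$\frac{D}{(1-D)h(D)}\,I^*\le C_\star(D)\le C(D)\le\frac{I^*}{\ln2-h(D)}.$$

*If in addition $K(y|u)>0$ for all $u$ and $y$, then as $D\to0$ both $C_\star(D)$ and $C(D)$ are of order $1/\ln(1/D)$, whereas $C_{LB}(D)=O(D/\ln(1/D))$.*

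*Proof.* The upper bound is (4) at $s=1/2$. For the lower bound, let $p=2(1-\delta)$ and $g=f^{1/p}$. Hypercontractivity [20] gives $\langle g,T_\delta g\rangle\le\|g\|_p^2=1$. By Jensen's inequality,

$$\phi_\delta(f)\ge\mathbb E_f\ln\frac{g^2}f-\ln\langle g,T_\delta g\rangle\ge\frac\delta{1-\delta}\mathrm{Ent}(f).$$

Average over $Z$, and note that $\delta/((1-\delta)h(\delta))$ is increasing.

If $K>0$, then $J_\theta(s)=O(s)$ uniformly in $\theta$, by smoothness. Inequality (4) with $s=2D$ then gives $C(D)=O(1/\ln(1/D))$. Also, $Q^D=P+O(D)$, and the two laws have the same support. Hence $\mathrm{KL}(P\|Q^D)=O(D^2)$. ∎

## IV. Computability of the Sensing Capacity

We now construct sensors for which a good network exists exactly when a given Turing machine halts. Letters used for words and constants in this section are local to it.

### A. Subgroup Tests and Charts

Consider the free group on a finite set $S$, with identity $e$. Put $\Sigma=S\cup S^{-1}$, and let $B_r$ be the set of elements of length at most $r$. We use the following result.

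**Fact ([9], [10]).** *An algorithm maps each Turing machine $M$ to a finite set $S$, an integer $r_0\ge1$, a family $\mathcal A$ of subsets of $B_{r_0}$, and a rational $\lambda>0$, with the following property. In an action of the free group, call a point $x$ accepted if $\{u\in B_{r_0}:ux=x\}\in\mathcal A$.*

1. *If $M$ halts, some action on a nonempty finite set has every point accepted.*
2. *If $M$ does not halt, then in every action on a nonempty finite set, at least a fraction $\lambda$ of the points are not accepted.*

This is the main theorem of [10], stated as Theorem 7.4 in [9], composed with the reduction from tailored games to subgroup tests in [9]. The soundness loss in that reduction is an explicit function of the game. We accept a point when its stabilizer passes every challenge of positive probability.

A *chart* of radius $r$ is a map $z$ from $B_r$ to any set. Write $z|_j$ for its restriction to $B_j$, and $z^g(u)=z(ug)$ for its shift, which has radius $r-|g|$. The chart is *legal* if the following two conditions hold.

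- **(a)** If $s\in\Sigma$ and $z(u)=z(u')$, then $z(su)=z(su')$, whenever all four words lie in $B_r$.
- **(b)** For every $g\in B_{r-r_0}$, the set $\{u\in B_{r_0}:z(ug)=z(g)\}$ belongs to $\mathcal A$.

Legality depends only on which values of $z$ are equal, and it passes to shifts and restrictions. In an action with every point accepted, each chart $u\mapsto ux$ is legal, and these charts overlap perfectly. The next lemma shows that, when $M$ does not halt, even a small amount of such overlap is rare.

**Lemma 5 (Gap amplification).** *From $M$ and a rational $\tau\in(0,1)$ one can compute integers $\rho$ and $l$ with the following property. Let $\mathcal W=\Sigma^\rho$ be the set of unreduced words of length $\rho$, and let $m=|\mathcal W|$. Let $\mathcal Z$ be a set of at most $n$ legal charts of radius $l+\rho$. Let $\mathcal F$ be a set of charts of radius $l$ with distinct values at $e$. Suppose that for each $\omega\in\mathcal F$, at least $\tau m$ words $w\in\mathcal W$ satisfy $\omega=z^w|_l$ for some $z\in\mathcal Z$. If $M$ does not halt, then $|\mathcal F|\le\tau n$.*

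*Proof.* Put $\gamma=\lambda/(|\Sigma||B_{r_0}|)$. Choose $\rho$ with $(1-\gamma^2/2)^\rho\le\tau^{3/2}/2$, and let

$$l=2\rho+r_0\lceil4(\rho+1)|B_\rho|/\tau\rceil.$$

Assume that $N=|\mathcal F|>0$.

*A partial action.* For $j\le l-\rho$, let $\Omega_j=\{\omega^g|_j:\omega\in\mathcal F,\ g\in B_\rho\}$. These charts are legal. The size $|\Omega_j|$ is nondecreasing in $j$ and is at most $N|B_\rho|$. Hence there is $j\ge\rho$, with $j'=j+r_0\le l-\rho$, such that $|\Omega_{j'}|-|\Omega_j|\le\tau N/(4(\rho+1))$.

Let $\Omega$ consist of those members of $\Omega_{j'}$ whose restriction to $B_j$ is shared by no other member. Then

$$|\Omega_{j'}\setminus\Omega|\le2\bigl(|\Omega_{j'}|-|\Omega_j|\bigr)\le\frac{\tau N}{2(\rho+1)}.\tag{9}$$

For $y,y'\in\Omega$ and $s\in\Sigma$, write $y'=s\cdot y$ if $y'(u)=y(us)$ whenever $u,us\in B_{j'}$. There is at most one such $y'$, and $y'=s\cdot y$ is equivalent to $y=s^{-1}\cdot y'$.

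*Every set has a large boundary.* Let $X\subseteq\Omega$ be nonempty. Call $(y,s)\in X\times\Sigma$ a boundary pair if $s\cdot y$ is undefined or lies outside $X$, and let $\partial X$ be the number of such pairs. Extend the partial injections of $X$ given by $s\in S$ to permutations. This defines an action of the free group on $X$.

For all but $|B_{r_0}|\partial X$ points $y$, no point of $B_{r_0}y$ occurs in a boundary pair. For such $y$ and $u\in B_{r_0}$, following the letters of $u$ gives

$$(uy)(v)=y(vu)\qquad\text{for all }v\in B_j.$$

If $uy=y$, this gives $y(u)=y(e)$. Conversely, if $y(u)=y(e)$, condition (a) gives $y(vu)=y(v)$ on $B_j$, and then $uy=y$ by the definition of $\Omega$. By (b), the point $y$ is accepted. The Fact now implies that $\partial X\ge\lambda|X|/|B_{r_0}|$.

The matrix $\Pi(y,y')=|\{s:s\cdot y=y'\}|/|\Sigma|$ is symmetric and substochastic. With counting measure on $\Omega$, we have shown that $\langle1_X,(I-\Pi)1_X\rangle\ge\gamma|X|$ for every $X\subseteq\Omega$. Cheeger's inequality for killed chains [21] states that this implies $\|\Pi\|\le1-\gamma^2/2$.

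*Counting walks.* There are at least $\tau mN$ pairs $(\omega,w)$ with $\omega=z^w|_l$ for some $z\in\mathcal Z$. For such a pair, write $w^{-1}=s_\rho\cdots s_1$ and $g_i=s_i\cdots s_1$. The charts $\omega^{g_i}|_{j'}$, for $0\le i\le\rho$, run from $\omega|_{j'}$ to $z|_{j'}$. If they all lie in $\Omega$, they form a walk with steps $s_1,\dots,s_\rho$.

For fixed $w$ and $i$, the map $\omega\mapsto\omega^{g_i}|_{j'}$ is injective, since the value of this chart at $g_i^{-1}$ is $\omega(e)$. By (9), at most $\tau mN/2$ pairs give a sequence that leaves $\Omega$. The remaining pairs give distinct labelled walks from a set of at most $N$ charts to a set of at most $n$ charts. Therefore

$$\tau N/2\le\|\Pi\|^\rho\sqrt{Nn}\le\tfrac12\tau^{3/2}\sqrt{Nn},$$

and $N\le\tau n$. ∎

### B. A Limit on Computable Bounds

**Theorem 3 (Inapproximability of the Sensing Capacity).** *Fix $0<D<1/2$ and $\epsilon>0$. An algorithm maps each Turing machine $M$ to a noiseless sensor and an integer $L\ge1$ such that*

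$$M\text{ halts}\ \Longrightarrow\ C(D)\ge\frac{(1-\epsilon)L}{1-2D},\qquad\quad M\text{ does not halt}\ \Longrightarrow\ C(D)\le\frac{(1+\epsilon)L}{\ln\frac1{2D}}.$$

*Consequently, if $\Gamma<\frac1{1-2D}\ln\frac1{2D}$, no algorithm outputs, for every noiseless sensor, a rational number $\hat C$ with $\hat C\le C(D)\le\Gamma\hat C$.*

The sensor reports blocks of $L$ bits, and it decides whether to report a block by hashing the surroundings of that block. If $M$ halts, the sensors that see a block can be made to agree on its surroundings, so that exactly one of them reports it. If $M$ does not halt, their decisions are almost independent in every network.

*Proof.* Put $\alpha_0=\ln\frac1{2D}/(1+\epsilon)$. Fix $\tau<\min(\epsilon,2D)$, the reciprocal of an integer, so small that

$$e^{-\alpha_0/(1-\tau)}-\tau(5\alpha_0+2+\sqrt{\alpha_0})>2D.\tag{10}$$

Take $\rho,l,\mathcal W,m$ from Lemma 5, and let $B=B_{l+\rho}$. Set $\Delta=m/\tau$ and $\beta=\Delta|B|$. Choose an integer $r$ with $\beta^22^{-r/2}\le\tau$, and put $r'=4r\beta^2$. The integer $L$, fixed in Step 3, will satisfy

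$$L\ge2r'm/\tau,\qquad L\ge2m/\tau^2,\qquad m|B|^22^{-L}\le\tau.\tag{11}$$

*Step 1: the sensor.* The inputs are indexed by $B\times[L]$, so $c=L|B|$. We view an input as a chart $z:B\to\{0,1\}^L$. Let $\zeta$ be a function from charts $B_l\to\{0,1\}^L$ to $\mathcal W$, also fixed in Step 3.

If $z$ is legal, the sensor outputs the list of all pairs $(w,z(w))$ with $w\in\mathcal W$ and $\zeta(z^w|_l)=w$. Otherwise it outputs the empty list.

*Step 2: $M$ halts.* Take a finite action on a set $X$ with every point accepted. Use the positions $X\times[L]$, and let $V_y\in\{0,1\}^L$ be the string at $y\in X$. For each $x\in X$, use one sensor whose input $(u,i)$ is connected to $(ux,i)$. Its chart $u\mapsto V_{ux}$ is legal unless two distinct points of $Bx$ carry the same string. That has probability at most $|B|^22^{-L}$.

Given $y$, let $w=\zeta((V_{uy})_{u\in B_l})$. The sensor at $w^{-1}y$ reports $V_y$ if its chart is legal. By a union bound over $w$ and (11), $V_y$ is reported with probability at least $1-\tau$.

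Take disjoint copies of this network, with $n$ sensors in all, and add unobserved positions until there are $k$ positions. The bit error rate is at most $\frac12(1-(1-\tau)nL/k)$. Hence $C(D)\ge(1-\tau)L/(1-2D)$.

*Step 3: the choice of $\zeta$.* Consider an arbitrary network. Sensor $a$ has a *block* $p_a(u)\in[k]^L$ for each $u\in B$, and its input is $z_a(u)=V\circ p_a(u)$. Let $[p]$ be the set of entries of a block $p$.

A pair $(a,w)\in[n]\times\mathcal W$ *covers* position $i$ if $i\in[p_a(w)]$. Let $\mathcal I_i$ be the set of pairs covering $i$. The *label* of a pair is $\omega_{a,w}=z_a^w|_l$. Position $i$ is *reported* if some pair in $\mathcal I_i$ has $z_a$ legal and $\zeta(\omega_{a,w})=w$.

Call $i$ *ordinary* if $|\mathcal I_i|\le\Delta$ and every pair in $\mathcal I_i$ has $|[p_a(w)]|\ge\tau L/m$. Since $\sum_i|\mathcal I_i|\le nmL$, each of these two conditions fails for at most $\tau nL$ positions.

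Given $V$, define

$$\mu_i(\omega)=\frac1m\bigl|\{w:\ \text{some }(a,w)\in\mathcal I_i\text{ has }z_a\text{ legal and }\omega_{a,w}=\omega\}\bigr|.$$

Then $\sum_\omega\mu_i(\omega)\le|\mathcal I_i|/m$. We choose $\zeta$ so that, in every network and for every ordinary $i$,

$$\Pr[i\text{ is not reported}]\ \ge\ \mathbb E\prod_\omega\bigl(1-\mu_i(\omega)\bigr)-\tau.\tag{12}$$

To see that this is possible, draw the values of $\zeta$ independently and uniformly. The mean over $\zeta$ of the left side is exactly the expectation on the right. Changing $\zeta(\omega)$ changes the left side by at most

$$c_\omega=\sum_{(a,w)\in\mathcal I_i}\Pr[\omega_{a,w}=\omega].$$

Since $i$ is ordinary, $c_\omega\le\Delta2^{-\tau L/m}$ and $\sum_\omega c_\omega\le\Delta$. By the bounded differences inequality [22], (12) fails with probability at most $\exp(-2\tau^22^{\tau L/m}/\Delta^2)$.

Both sides of (12) depend only on the tuples and words of the pairs in $\mathcal I_i$, up to renaming positions. There are at most $(\Delta+1)(m(c\Delta)^c)^\Delta=e^{O(L\ln L)}$ such configurations. For large $L$, one $\zeta$ therefore works for all of them. The condition is a finite check, so exhaustive search finds $L$ and $\zeta$ satisfying (11) and (12).

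*Step 4: few labels have large mass.* From now on, suppose that $M$ does not halt. Call an ordinary position $i$ *heavy* if $\mu_i(\omega)\ge\tau$ for some $\omega$. We claim that

$$\mathbb E[\text{number of heavy positions}]\le3\tau nL+\tau k.\tag{13}$$

Lemma 5 needs labels with distinct values at $e$, but unrelated blocks can carry equal strings. We attach tags to the blocks to separate them.

Let $\operatorname{dist}(p,p')$ be the size of the symmetric difference of $[p]$ and $[p']$. One of the two blocks has at least $\operatorname{dist}(p,p')/2$ entries outside the other, so

$$\Pr[V\circ p=V\circ p']\le2^{-\operatorname{dist}(p,p')/2}.$$

For ordinary $i$, let $\mathcal B_i$ be the set of all blocks of the sensors that occur in $\mathcal I_i$. It has at most $\beta$ members. Call $i$ *clean* if any two members of $\mathcal B_i$ that carry equal strings are within distance $r$. By the choice of $r$, this fails with probability at most $\tau$.

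Fix $V$. For each heavy clean $i$, choose $\omega_i$ with $\mu_i(\omega_i)\ge\tau$. Choose a pair $(a,w)\in\mathcal I_i$ with this label and with $z_a$ legal, and put $p_i=p_a(w)$. Let $\mathcal G$ be a maximal set of heavy clean positions whose blocks $p_i$ are at mutual distance greater than $2r'$.

Every heavy clean $i$ lies in $[p_i]$. There are at most $nm$ distinct blocks $p_i$. By maximality, each has at most $2r'$ entries outside $\bigcup_{i'\in\mathcal G}[p_{i'}]$. The number of heavy clean positions is thus at most

$$L|\mathcal G|+2r'nm.\tag{14}$$

Draw $x$ uniformly from $[0,r']$. Tag a block $p$ with $i\in\mathcal G$ if $\operatorname{dist}(p,p_i)\le x$, and with a blank if there is no such $i$. At most one $i$ is eligible for each block. Two blocks within distance $r$ receive different tags with probability at most $2r/r'$.

For each $i\in\mathcal G$, with probability at least $1-2r\beta^2/r'=1/2$, any two members of $\mathcal B_i$ with equal strings therefore have equal tags. Fix $x$ for which this holds on a set $\mathcal G'\subseteq\mathcal G$ with $|\mathcal G'|\ge|\mathcal G|/2$.

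Append to each value $z_a(u)$ the tag of $p_a(u)$. Let $i\in\mathcal G'$. For the sensors occurring in $\mathcal I_i$, this does not change which values are equal, so legal charts remain legal. The pairs in $\mathcal I_i$ with label $\omega_i$ still share a common label, and its value at $e$ carries the tag $i$.

Lemma 5, applied to these labels and to the legal tagged charts, gives $|\mathcal G'|\le\tau n$. By (11), the count in (14) is at most $3\tau nL$. Adding the positions that are not clean proves (13).

*Step 5: the bit error rate.* Put $\alpha=nL/k$, and let $N_0$ be the number of unreported positions. If $i$ is ordinary and not heavy, then

$$\prod_\omega\bigl(1-\mu_i(\omega)\bigr)\ge\exp\Bigl(-\frac{|\mathcal I_i|}{m(1-\tau)}\Bigr).$$

Sum (12) over the ordinary positions. Using (13), the bound $2\tau nL$ on the other positions, and Jensen's inequality, we obtain

$$\mathbb EN_0/k\ge e^{-\alpha/(1-\tau)}-\tau(5\alpha+2).\tag{15}$$

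The outputs could also reveal information through which blocks are reported. We show that this effect is small. The outputs $Y^n$ are determined by $nm$ indicator bits, one for each pair $(a,w)$, together with the bits at the reported positions. Hence

$$H(V|Y^n)=k\ln2-H(Y^n)\ge(\mathbb EN_0-nm)\ln2.$$

Let $\varepsilon_i\le1/2$ be the conditional error probability of the best estimate of $V_i$ given $Y^n$. It vanishes at reported positions. Subadditivity of entropy and the inequality $\ln2-h(\varepsilon)\ge\frac12(1-2\varepsilon)^2$ give

$$\mathbb E\sum_{i\text{ unreported}}(1-2\varepsilon_i)^2\le2nm.$$

By the Cauchy–Schwarz inequality, (11) and (15), every detector satisfies

$$2\,\mathbb E\,d(V,\hat V)\ge\frac{\mathbb EN_0}k-\sqrt{\frac{2nm}k}\ge e^{-\alpha/(1-\tau)}-\tau(5\alpha+2+\sqrt\alpha).$$

The right side decreases with $\alpha$. By (10), the bit error rate exceeds $D$ by a fixed amount whenever $\alpha\le\alpha_0$. Thus $C(D)\le L/\alpha_0$.

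Finally, suppose that an algorithm achieved a factor $\Gamma<\frac1{1-2D}\ln\frac1{2D}$. For small $\epsilon$, comparing $\hat C/L$ with a fixed rational threshold would decide whether $M$ halts. ∎

### C. Extension to Distinct Connections

Suppose that every sensor must be connected to $c$ different positions. Theorems 1 and 2 then hold with $\theta$ fixed at the identity wiring. The random tuples are all injective with probability bounded away from zero, so the first stage survives conditioning on this event. The second stage and the converse are unchanged.

The inapproximability in Theorem 3 also persists. Given the sensor constructed above and an integer $N$, form all compound sensors consisting of $N+c^c$ copies of it. Each copy has a specified wiring and its own set of inputs, one for each element in the image of that wiring. There are finitely many such compound sensors, and each has capacity at most $(N+c^c)C(D)$.

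Conversely, take a network of $n$ original sensors with bit error rate below $D$. Rounding up its wiring frequencies shows that the sensors in $N$ copies of it can be split into $n$ groups, each of which fits into the slots of one fixed compound sensor. Connect unused slots arbitrarily. Take $N+c^c$ copies of this arrangement, and shift the $j$th slot of every group cyclically by $j$ copies. The slots of each group now observe disjoint positions, and the rate has been multiplied by $N$.

For large $N$, approximating the capacities of all these compound sensors would therefore separate the two cases of Theorem 3.

## V. Conclusions and Discussion

Randomly connected networks, with a suitable distribution of wirings, come within a factor $\ln\frac1{2D}+o(1)$ of the best network for every sensor. Their guaranteed rate is the single-letter expression (2). Up to the $o(1)$ term, no computable expression has a better guarantee. In particular, at every distortion $0<D<1/2$, no computable formula gives the sensing capacity of all sensors exactly.

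The corollary also clarifies the role of mutual information in sensor selection. It is not the capacity, but for sensors that are not blind, $I^*$ determines the capacity up to a factor depending only on $D$.

Some questions remain open. We have determined $\Gamma^*(D)$ only in the limit $D\to0$, and our bounds on it are far apart when $D$ is close to $1/2$. The range of the sensor in Theorem 3 depends on the Turing machine. The theorem therefore does not exclude exact formulas for particular families, such as counting sensors, and it does not exhibit a single sensor whose capacity is an uncomputable number.
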